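\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\jump}[1]{[#1]}
\newcommand{\uU}{\underline{U}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uL}{\underline{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A Short Proof of Shock Development in Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a smooth spherically symmetric flow of a barotropic fluid first becomes singular, it continues with a shock which starts at zero strength. Christodoulou and Lisibach proved that this continuation exists, is unique, and is smooth in characteristic coordinates. We give a short proof of all three statements. The free boundary problem is written as one system of integral equations, with smooth nonlinearities and no derivatives of the unknowns, which is a contraction in the supremum norm. The unknowns enter only through averages over linear maps of norm at most one, so the same contraction bounds the derivatives of all orders. Uniqueness is obtained in a somewhat larger class.
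\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Smooth compressible flows steepen, and their gradients can become infinite in finite time. For a relativistic fluid in three space dimensions, Christodoulou \cite{Ch07} described this process and the boundary of the region in which the classical solution exists. The \emph{shock development problem} asks for the continuation of the flow, with a shock, from the first singular points. Christodoulou and Lisibach \cite{CL} solved it for a barotropic fluid in spherical symmetry. Their result has three parts: existence, uniqueness, and smoothness in characteristic coordinates up to the point where the shock is born (Theorems 5.1, 6.1 and 7.1 there). We reprove all three, in Theorems \ref{thm:ex} and \ref{thm:un} below.

Shocks issuing from a first singularity were constructed earlier by Lebaud \cite{Leb}, Chen and Dong \cite{CD} and Kong \cite{Ko} for $2\times2$ systems, and by Yin \cite{Yin} for the spherically symmetric Euler equations. Later work covers azimuthal symmetry \cite{BDSV} and general one-dimensional systems \cite{DY,YZ}. Several of these papers treat larger systems than ours. They proceed by iteration with weighted estimates for finitely many derivatives. A restricted form of the problem without symmetry is solved in \cite{Ch19}. The work closest to the present one is \cite{CL} itself.

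\subsection{Shock Development}
In the $t$-$r$-plane the classical solution ends at two curves which leave a cusp point $O$: an incoming characteristic $\uC$, and a curve $\cB$ on which the gradients are infinite. One has to find a shock $\cK$ which leaves $O$ in the past of $\cB$, together with the flow between $\uC$ and $\cK$. This flow is the \emph{state behind}, and the classical solution is the \emph{state ahead}. In characteristic coordinates $(u,v)$ the unknown region is a triangle, with $\uC$ given by $v=0$ and $\cK$ by $u=v$.

In \cite{CL} an inner iteration solves the equations for given boundary values. An outer iteration corrects these values by solving a degenerate equation which matches the points of $\cK$ seen from its two sides. Smoothness is then proved by a long induction, in which the leading singular terms of the derivatives of every order are computed.

We replace this by a single fixed point argument, in three steps.
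\begin{enumerate}
\item We differentiate both the equations and the conditions on the shock. The equations become a semilinear wave system for $U=(t,r,\alpha,\beta)$, where $\alpha,\beta$ are the Riemann invariants. The conditions on the shock, including the matching equation, become a triangular linear system for the derivatives, which is solved by division.
\item We take $U_v/v$ and $U_{uv}/v$ as unknowns, with one more scalar for the position of the shock. All singular factors then cancel. The resulting integral equations are a contraction, and checking this amounts to three numerical inequalities at $O$.
\item Every integral in these equations is an average over linear maps of norm at most one. Differentiation does not increase the norm of such an average. Hence the iterates are bounded in every $C^k$, on the same triangle.
\end{enumerate}

The formulation of the problem, the coordinates and the leading powers of $v$ are taken from \cite{CL}. So are the ideas of propagating $U_v$ by a linear equation and of finding the leading coefficients from a polynomial equation. No proposition of that paper is used. The passage to a wave system in characteristic coordinates goes back to Lewy \cite{Lew}. Weighted norms for boundary problems in an angle are familiar from Li and Yu \cite{LY}, and the operator $H$ below is the usual solution operator of a Fuchsian equation. Step (3) is an elementary form of the fiber contraction principle of Hirsch and Pugh \cite{HP}. The contribution of this paper is the reduction of the problem to a form in which these tools suffice.

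\section{Relativistic Fluids}

\subsection{Barotropic Fluids}
Let $\rho$ be the energy density and $p=p(\rho)$ the pressure, a smooth function with $\rho+p>0$ and sound speed $\eta=\sqrt{dp/d\rho}\in(0,1)$. Let $\nu\in(-1,1)$ be the radial velocity, and put
\[
T^{tt}=\frac{\rho+p}{1-\nu^2}-p,\qquad T^{tr}=\frac{(\rho+p)\nu}{1-\nu^2},\qquad T^{rr}=\frac{(\rho+p)\nu^2}{1-\nu^2}+p .
\]
Conservation of energy and momentum reads
\[
\partial_tT^{tt}+\partial_rT^{tr}=-\tfrac2r\,T^{tr},\qquad \partial_tT^{tr}+\partial_rT^{rr}=-\tfrac2r\,(T^{rr}-p).
\]
We describe the state of the fluid by the Riemann invariants
\[
\alpha=\tilde\rho+\operatorname{artanh}\nu,\qquad \beta=\tilde\rho-\operatorname{artanh}\nu,\qquad \tilde\rho=\int\frac{\eta\,d\rho}{\rho+p}.
\]
Direct differentiation gives
\begin{equation}\label{eq:dT}
\partial_\alpha(T^{tt},T^{tr},T^{rr})=\sigma_+(1,c_+,c_+^2),\qquad
\partial_\beta(T^{tt},T^{tr},T^{rr})=\sigma_-(1,c_-,c_-^2),
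\end{equation}
where
\[
c_\pm=\frac{\nu\pm\eta}{1\pm\nu\eta},\qquad \sigma_\pm=\frac{(\rho+p)(1\pm\nu\eta)^2}{2\eta(1-\nu^2)}>0 .
\]
With $L_\pm=\partial_t+c_\pm\partial_r$, the conservation laws therefore become
\begin{equation}\label{eq:euler}
L_+\alpha=A:=-\frac{2\nu\eta}{r(1+\nu\eta)},\qquad L_-\beta=B:=-\frac{2\nu\eta}{r(1-\nu\eta)}.
\end{equation}
Below we use only \eqref{eq:dT}, the inequalities $c_+>c_-$ and $\sigma_\pm>0$, and the smoothness of the coefficients. The proof thus applies to the non-relativistic equations as well.

\subsection{Jump Conditions}
Let $(\alpha_+,\beta_+)$ be the state behind a shock of speed $V$ and $(\alpha_-,\beta_-)$ the state ahead. Square brackets denote the value behind minus the value ahead. The jump conditions are
\begin{equation}\label{eq:RH}
\jump{T^{tr}}=V\jump{T^{tt}},\qquad \jump{T^{rr}}=V\jump{T^{tr}}.
\end{equation}
The following description of weak shocks is classical \cite{Lax}. We include a proof. Fix a state $(\alpha_0,\beta_0)$, and indicate values there by the index $0$.

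\begin{lemma}\label{lem:jump}
There are $\delta_0>0$ and smooth functions $\cV$, $G$ of $(\alpha_+,\alpha_-,\beta_-)$ with the following property. If both states are within $\delta_0$ of $(\alpha_0,\beta_0)$ and $|\jump\beta|<\delta_0|\jump\alpha|$, then \eqref{eq:RH} is equivalent to
\begin{equation}\label{eq:hug}
V=\cV,\qquad \jump\beta=\jump\alpha^3G .
\end{equation}
Moreover
\begin{equation}\label{eq:Vexp}
\begin{gathered}
\cV=c_+(\alpha_-,\beta_-)+\tfrac12\,\partial_\alpha c_+(\alpha_-,\beta_-)\jump\alpha+\cO(\jump\alpha^2),\\
G_0=-\left(\frac{\sigma_+(\partial_\alpha c_+)^2}{12\,\sigma_-(c_+-c_-)^2}\right)_0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Conditions \eqref{eq:RH} say that $\jump{T^{tr}}-V\jump{T^{tt}}$ and $\jump{T^{rr}}-2V\jump{T^{tr}}+V^2\jump{T^{tt}}$ vanish. Put $\jump\beta=k\jump\alpha$ and integrate \eqref{eq:dT} along the segment $(\alpha_-,\beta_-)+s\jump\alpha(1,k)$. After division by $\jump\alpha$ the two conditions are
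\[
\Phi_j:=\int_0^1\big\{\sigma_+(c_+-V)^j+k\,\sigma_-(c_--V)^j\big\}\,ds=0,\qquad j=1,2 .
\]
For $\jump\alpha=0$ they are solved by $V=c_+(\alpha_-,\beta_-)$, $k=0$. At this solution
\[
\partial_V\Phi_1=-\sigma_+,\qquad \partial_V\Phi_2=0,\qquad \partial_k\Phi_2=\sigma_-(c_+-c_-)^2 .
\]
The implicit function theorem gives a smooth solution $(V,k)$, unique near $(c_{+0},0)$. For small $\delta_0$ every solution with $|k|<\delta_0$ lies near this point, as one sees by solving the linear equation $\Phi_1=0$ for $V$.

On the segment, $c_+-V$ is $\jump\alpha$ times a smooth function. So $\Phi_2=0$ gives $k=\jump\alpha^2G$ with $G$ smooth. On the segment we then have $c_+=c_+(\alpha_-,\beta_-)+s\,\partial_\alpha c_+\jump\alpha+\cO(\jump\alpha^2)$. Now $\Phi_1=0$ gives the expansion of $\cV$, and $\Phi_2=0$ gives $G_0$, because $\int_0^1(s-\frac12)^2ds=\frac1{12}$.
\end{proof}

\section{Setting the Scene}

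\subsection{Characteristic System}
Write $U=(t,r,\alpha,\beta)$. For a vector $Y=(Y^t,Y^r,Y^\alpha,Y^\beta)$ at $U$ put
\[
\theta_+Y=(Y^r-c_+Y^t,\;Y^\alpha-AY^t),\qquad \theta_-Y=(Y^r-c_-Y^t,\;Y^\beta-BY^t).
\]
Let $u$ be constant along outgoing and $v$ along incoming characteristics. In these coordinates \eqref{eq:euler} is the \emph{characteristic system}
\begin{equation}\label{eq:char}
\theta_+U_v=0,\qquad \theta_-U_u=0 .
\end{equation}
Subscripts $u,v,t,w$ denote partial derivatives. We study \eqref{eq:char} on
\[
T_\ve=\{(u,v):0\le v\le u\le\ve\}.
\]
Smoothness on $T_\ve$ always includes the boundary and the corners.

Since $c_+>c_-$, the map $(\theta_+,\theta_-):\mathbb R^4\to\mathbb R^4$ is invertible. We can therefore define a vector $\Gamma=\Gamma(U;Y,\tilde Y)$, smooth in $U$ and bilinear in $(Y,\tilde Y)$, by
\begin{equation}\label{eq:Gamma}
\theta_+\Gamma=-(D_Y\theta_+)\tilde Y,\qquad \theta_-\Gamma=-(D_{\tilde Y}\theta_-)Y .
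\end{equation}
Here $D_Y$ is the derivative with respect to $U$ in the direction $Y$. We need only one component explicitly:
\begin{equation}\label{eq:Gammat}
(c_+-c_-)\Gamma^t=(D_{\tilde Y}c_-)Y^t-(D_Yc_+)\tilde Y^t .
\end{equation}

\begin{lemma}\label{lem:wave}
A $C^1$ solution of \eqref{eq:char} on $T_\ve$ has a continuous mixed derivative, and
\begin{equation}\label{eq:wave}
U_{uv}=\Gamma(U;U_u,U_v).
\end{equation}
Conversely, a smooth solution of \eqref{eq:wave} solves \eqref{eq:char} if $\theta_+U_v=0$ on $u=v$ and $\theta_-U_u=0$ on $v=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, equation \eqref{eq:wave} is equivalent to
\[
\partial_u(\theta_+U_v)=0,\qquad \partial_v(\theta_-U_u)=0 .
\]
This proves the converse. If $U$ is only $C^1$, then $U_{uv}$ is a distribution of order at most one. It can be multiplied by the $C^1$ matrix $(\theta_+,\theta_-)$ and by its inverse, and the Leibniz rule holds. So \eqref{eq:char} implies \eqref{eq:wave} in the sense of distributions. The right side is continuous, hence $U_u$ and $U_v$ are obtained by integrating it along the coordinate lines.
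\end{proof}

\subsection{Boundary of the Maximal Development}
The state ahead is given as $U^*=(t,r^*,\alpha^*,\beta^*)$ in acoustical coordinates $(t,w)$, where $w$ is constant along outgoing characteristics and $O=(0,0)$. The index $0$ now denotes values at $O$. The following properties come from \cite{Ch07} and are the hypotheses of \cite[Section 3.5]{CL}.

The function $U^*$ is smooth up to the boundary of the maximal development, $r_0>0$, and
\begin{equation}\label{eq:cusp}
(r^*_w)_0=(r^*_{ww})_0=0,\qquad \kappa:=(r^*_{tw})_0>0,\qquad \lambda:=-\kappa\,(r^*_{www})_0>0 .
\end{equation}
In these coordinates $L_+=\partial_t$. With $m=-r^*_w/(c_+-c_-)$, the vector field $\uL=mL_-=\partial_w+m\partial_t$ is smooth, and the equations of motion are
\begin{equation}\label{eq:ahead}
\theta_+U^*_t=0,\qquad \theta_-\uL U^*=0 .
\end{equation}
Near $O$ the maximal development is bounded in the future by two curves. For $w\le0$ it is bounded by $\cB=\{t=t_*(w)\}$, on which $r^*_w=0$. For $w\ge0$ it is bounded by $\uC=\{t=h(w)\}$, the integral curve of $\uL$ from $O$. The data on $\uC$ are
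\[
\uU(u)=U^*(h(u),u),\qquad\text{and they satisfy}\quad \theta_-\uU'=0 .
\]

We extend $U^*$ smoothly to a neighborhood of $O$. The extension need not satisfy \eqref{eq:ahead}. It does not affect the result, since the shock will lie in the maximal development.

\subsection{Shock Development Problem}
By a \emph{solution} on $T_\ve$ we mean a $C^1$ solution $U$ of \eqref{eq:char} with $U(u,0)=\uU(u)$, together with continuous functions $z$, $V$ on $[0,\ve]$, such that the following holds. Put
\[
U_+(v)=U(v,v)=(f,\,r_0+g,\,\alpha_+,\,\beta_+),\qquad (\alpha_-,\beta_-)=(\alpha^*,\beta^*)(f,z).
\]
Then the jump conditions \eqref{eq:RH} hold, and
\begin{equation}\label{eq:shock}
g'=Vf',\qquad r_0+g=r^*(f,z).
\end{equation}
The shock $\cK$ is the curve $v\mapsto(f,r_0+g)$. The second equation in \eqref{eq:shock} is the \emph{identification equation}. It says that $(f,z)$ are the acoustical coordinates of this curve. In \cite{CL}, $r$ and $\beta$ are prescribed only at $O$. This is the same problem, because $\theta_-U_u=0$ is an ordinary differential system for them on $v=0$.

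For $v>0$ the shock should lie in the past of $\cB$, that is, $z<0$ and $f<t_*(z)$. It should also satisfy the \emph{determinism condition}
\begin{equation}\label{eq:det}
c_+(\alpha_-,\beta_-)<V,\qquad c_-(\alpha_+,\beta_+)<V<c_+(\alpha_+,\beta_+).
\end{equation}

\subsection{Normalization}
Put $d=c_{+0}-c_{-0}$. We measure $w,u,v$ in the unit $a=d/\kappa$, $t$ in the unit $\lambda a^2/6\kappa^2$, and $r$ in the unit $d\lambda a^2/6\kappa^2$. This multiplies all speeds by one constant and $A,B$ by another. The form of the problem and of Lemma \ref{lem:jump} is unchanged. In all proofs we may therefore assume
\[
\kappa=1,\qquad \lambda=6,\qquad c_{+0}-c_{-0}=1 .
\]

Give $t$ weight two and $w$ weight one. Let $R_n$ denote any smooth function whose Taylor series at $O$ contains only terms of weight at least $n$. The substitution $t=v^2\tau$, $w=vy$ turns $R_n$ into $v^n$ times a smooth function of $(v,\tau,y)$. By \eqref{eq:cusp} and \eqref{eq:ahead},
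\begin{equation}\label{eq:taylor}
\begin{gathered}
r^*=r_0+c_{+0}t+tw-w^3+R_4,\qquad \alpha^*=\alpha_0+\dot\alpha_0w+R_2,\\
\beta^*_w=(\beta^*_t-B)_0\,(t-3w^2)+R_3,\qquad \beta^*=\beta_0+R_2,
\end{gathered}
\end{equation}
where $\dot\alpha_0=(\alpha^*_w)_0$. Differentiating $r^*_t=c_+$ with respect to $w$ gives
\begin{equation}\label{eq:gnl}
(\partial_\alpha c_+)_0\,\dot\alpha_0=1 .
\end{equation}
From $r^*_w=t-3w^2+R_3$ and $h'=m$ we get
\[
t_*(w)=3w^2+\cO(w^3),\qquad h(u)=u^3+\cO(u^4).
\]
Since $\theta_-\uU'=0$, the $t$, $r$ and $\beta$ components of $\uU'$ are $\cO(u^2)$, and $\uU'(0)=(0,0,\dot\alpha_0,0)$. Thus \eqref{eq:Gammat} and \eqref{eq:gnl} give
\begin{equation}\label{eq:Gamma0}
\Gamma^t(U_0;\uU'(0),\tilde Y)=-\tilde Y^t .
\end{equation}
Finally we put $e=(U^*_t)_0=(1,c_{+0},A_0,(\beta^*_t)_0)$.

\section{Solution of the Fixed Point Problem}
This section contains the analytic part of the proof. It makes no reference to fluids.

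\subsection{Setup}
For $x=(u,v)$ let $|x|=\max(|u|,|v|)$. An \emph{average} is an operator
\[
(\Lambda\varphi)(x)=\int_0^1s^{a}\varphi(M_sx)\,ds,\qquad a\ge0,
\]
where the $M_s$ are linear maps of $\mathbb R^2$, continuous in $s$, which map the sector $0\le v\le u$ into itself and satisfy $|M_sx|\le|x|$. Such maps take every $T_\ve$ into itself. The \emph{mass} of $\Lambda$ is $|\Lambda|=1/(a+1)$. The identity is an average of mass one.

Let $\|D^k\varphi\|$ be the supremum over $T_\ve$ of the norm of $D^k\varphi$ as a $k$-linear form on $(\mathbb R^2,|\cdot|)$. Differentiating under the integral sign gives
\begin{equation}\label{eq:avg}
\|D^k\Lambda\varphi\|\le|\Lambda|\,\|D^k\varphi\|\qquad\text{for all }k\ge0 .
\end{equation}

Fix averages $\Lambda_1,\dots,\Lambda_N$ and indices $j(1),\dots,j(N)\in\{1,\dots,n\}$. For $X:T_\ve\to\mathbb R^n$ put $\mathbf\Lambda X=(\Lambda_lX_{j(l)})_{l=1}^N$. We consider the equation
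\begin{equation}\label{eq:fix}
X(x)=F\big(x,\mathbf\Lambda X(x)\big).
\end{equation}
Let $X^0$ be a constant vector and $P^0=\mathbf\Lambda X^0$. We assume that $F(x,P)$ is smooth near $(0,P^0)$, that $F(0,P^0)=X^0$, and that there are weights $\omega_i>0$ with
\begin{equation}\label{eq:weights}
\sum_{l=1}^N\Big|\frac{\partial F_i}{\partial P_l}(0,P^0)\Big|\,|\Lambda_l|\,\omega_{j(l)}<\omega_i,\qquad i=1,\dots,n .
\end{equation}
We use the norm $\|X\|=\max_i\sup_{T_\ve}|X_i|/\omega_i$.

\subsection{Convergence and Higher Regularity}

\begin{proposition}\label{prop:fix}
There are $\delta,\ve_0>0$ such that, for every $\ve\le\ve_0$, equation \eqref{eq:fix} has exactly one continuous solution on $T_\ve$ with $\|X-X^0\|\le\delta$. This solution is smooth, and it satisfies $X(0)=X^0$ and $\|X-X^0\|\le\delta/2$.
\end{proposition}

\begin{proof}
After rescaling the components we may assume $\omega_i=1$. Choose $\gamma<1$, $\delta$ and $\ve_0$ such that
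\[
\sum_l\Big|\frac{\partial F_i}{\partial P_l}(x,P)\Big|\,|\Lambda_l|\le\gamma
\qquad\text{for }x\in T_{\ve_0},\quad |P_l-P^0_l|\le|\Lambda_l|\,\delta .
\]
Decrease $\ve_0$ until $|F_i(x,P^0)-X^0_i|\le(1-\gamma)\delta/2$ on $T_{\ve_0}$. The right side of \eqref{eq:fix} is then a contraction, with constant $\gamma$, of the ball $\|X-X^0\|\le\delta$, and it preserves the ball of radius $\delta/2$. So there is exactly one solution in the larger ball, and it lies in the smaller one. It is the uniform limit of the iterates $X^{\ell+1}=F(x,\mathbf\Lambda X^\ell)$. These are smooth and take the value $X^0$ at the origin.

We show by induction on $k$ that $\|D^kX^\ell\|:=\max_i\|D^kX^\ell_i\|$ is bounded independently of $\ell$. This holds for $k=0$. For $k\ge1$ the chain rule gives
\[
D^kX_i^{\ell+1}=\sum_l\frac{\partial F_i}{\partial P_l}(x,\mathbf\Lambda X^\ell)\,D^k\Lambda_lX^\ell_{j(l)}+Q .
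\]
Here $Q$ is a polynomial in derivatives of $F$ at $(x,\mathbf\Lambda X^\ell)$ and derivatives of $\mathbf\Lambda X^\ell$ of order less than $k$. By \eqref{eq:avg} and the inductive hypothesis, $Q$ is bounded by a constant $C_k$ independent of $\ell$. Using \eqref{eq:avg} once more,
\[
\|D^kX^{\ell+1}\|\le\gamma\,\|D^kX^\ell\|+C_k .
\]
Hence $\|D^kX^\ell\|\le C_k/(1-\gamma)$ for all $\ell$. By the Arzel\`a--Ascoli theorem the limit is smooth on $T_\ve$.
\end{proof}

\section{Construction}
We first solve the differentiated conditions on the shock. We then write the problem in the form \eqref{eq:fix}, and finally recover the original conditions.

\subsection{Boundary Conditions}
On the diagonal $u=v$ we impose
\begin{subequations}\label{eq:bc}
\begin{align}
\theta_+U_v&=0,\label{eq:b1}\\
(c_+-\cV)\,t_v&=(\cV-c_-)\,t_u,\label{eq:b2}\\
r^*_w\,z'&=(\cV-r^*_t)(t_u+t_v),\label{eq:b3}\\
\beta_u+\beta_v&=\frac{d}{dv}\big(\beta_-+\jump\alpha^3G\big).\label{eq:b4}
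\end{align}
\end{subequations}
Here $c_\pm$ are evaluated at $U_+$, and starred functions at $(f,z)$. For a solution of \eqref{eq:char} we have $f'=t_u+t_v$ and $g'=c_-t_u+c_+t_v$. So \eqref{eq:b2} means $g'=\cV f'$. Given this, \eqref{eq:b3} is the derivative of the identification equation. Condition \eqref{eq:b4} is the derivative of the second equation in \eqref{eq:hug}. Its right side is to be expanded by the chain rule, using
\[
\alpha_+'=\alpha_u+\alpha_v,\qquad
\alpha_-'=\alpha^*_t(t_u+t_v)+\alpha^*_wz',\qquad
\beta_-'=\beta^*_t(t_u+t_v)+\beta^*_wz' .
\]

Thus \eqref{eq:bc} is a system of five linear equations for $(U_v,z')$, whose coefficients depend on $U$, $U_u$ and $z$. We substitute
\begin{equation}\label{eq:sub}
U=\uU(v)+v^2\xi,\qquad U_u=\uU'(v)+v^2\chi,\qquad z=vy,
\end{equation}
and regard $q=(v,y,\xi,\chi)\in\mathbb R^{10}$ as independent variables. In this subsection $\cO(v^n)$ means $v^n$ times a smooth function of $q$. Near any point with $v=0$, formulas \eqref{eq:Vexp}, \eqref{eq:taylor} and \eqref{eq:gnl} give
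\begin{equation}\label{eq:exp}
\begin{aligned}
f&=\xi^tv^2+\cO(v^3), & t_u&=(3+\chi^t)v^2+\cO(v^3),\\
\jump\alpha&=\dot\alpha_0(1-y)v+\cO(v^2), & \jump\beta,\ \beta_u,\ \beta^*_w&=\cO(v^2),\\
c_+&=c_{+0}+v+\cO(v^2), & c_-&=c_{+0}-1+\cO(v),\\
r^*_t&=c_{+0}+yv+\cO(v^2), & r^*_w&=(\xi^t-3y^2)v^2+\cO(v^3),\\
\cV&=c_{+0}+\tfrac12(1+y)v+\cO(v^2). &&
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:bc}
There are an open set $\cN$ containing all $q$ with $v=0$, $y\ne1$, $\xi^t\ne3y^2$, and smooth functions $\Omega$, $\Psi$ on $\cN$, with the following properties. If $q\in\cN$ and $v>0$, then $r^*_w\neq0$, the two states satisfy the hypotheses of Lemma \ref{lem:jump}, and \eqref{eq:bc} is equivalent to
\begin{equation}\label{eq:bcsolved}
U_v=v\,\Omega(q),\qquad z'=\Psi(q).
\end{equation}
For $v=0$,
\begin{equation}\label{eq:lead}
\Omega=\frac{2(3+\chi^t)}{1-y}\,e,\qquad \Psi=\frac{3+\chi^t}{\xi^t-3y^2}.
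\end{equation}
\end{lemma}

\begin{proof}
For a small enough neighborhood $\cN$, the first two assertions are immediate from \eqref{eq:exp}. We solve the equations in turn. Since $c_+-\cV=\frac12(1-y)v+\cO(v^2)$, equation \eqref{eq:b2} gives
\[
t_v=v\Big(\frac{2(3+\chi^t)}{1-y}+\cO(v)\Big).
\]
Equation \eqref{eq:b1} gives $r_v=c_+t_v$ and $\alpha_v=At_v$. The right side of \eqref{eq:b3} is now $(3+\chi^t)v^2+\cO(v^3)$, and division by $r^*_w$ gives $\Psi$. At this stage $\alpha_\pm'$ and $\beta_-'$ are smooth functions of $q$. Since $\jump\alpha=\cO(v)$, the derivative of $\jump\alpha^3G$ is $\cO(v^2)$. So \eqref{eq:b4} gives $\beta_v=(\beta^*_t)_0\,t_v+\cO(v^2)$.
\end{proof}

\subsection{Integral Equations}
We use four averages:
\begin{align*}
I\varphi&=\int_0^1s\,\varphi(u,sv)\,ds, & \bar I\varphi&=\int_0^1s\,\varphi(v,sv)\,ds,\\
J\varphi&=\int_0^1\varphi(su+(1-s)v,\,v)\,ds, & H\varphi&=\int_0^1s^3\varphi(sv,sv)\,ds .
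\end{align*}
Their masses are $\frac12$, $\frac12$, $1$ and $\frac14$. The functions $\bar I\varphi$ and $H\varphi$ depend only on $v$, and
\begin{equation}\label{eq:int}
\begin{gathered}
v^2I\varphi=\int_0^vs\,\varphi(u,s)\,ds,\qquad (u-v)J\varphi=\int_v^u\varphi(s,v)\,ds,\\
v^4H\varphi=\int_0^vs^3\varphi(s,s)\,ds .
\end{gathered}
\end{equation}
Our unknown is $X=(W,Z,\zeta):T_\ve\to\mathbb R^4\times\mathbb R^4\times\mathbb R$. Its components stand for $U_v/v$, $U_{uv}/v$ and $z'+3y$. With
\[
q=(v,y,\xi,\chi),\qquad y=H\zeta,\quad \xi=\bar IW,\quad \chi=\bar IZ,
\]
the equations are
\begin{equation}\label{eq:sys}
\begin{aligned}
W&=\Omega(q)+(u-v)JZ,\\
Z&=\Gamma\big(\uU(u)+v^2IW;\ \uU'(u)+v^2IZ,\ W\big),\\
\zeta&=\Psi(q)+3y .
\end{aligned}
\end{equation}
This system has the form \eqref{eq:fix}. Let $X^0$ be given by
\[
W^0=2e,\qquad Z^0=\Gamma(U_0;\uU'(0),2e),\qquad \zeta^0=-4 .
\]

\begin{lemma}\label{lem:hyp}
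System \eqref{eq:sys} satisfies the hypotheses of Proposition \ref{prop:fix} at $X^0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma0}, the $t$ component of $Z^0$ is $-2$. At $X^0$ we therefore have $y=-1$, $\xi^t=1$ and $\chi^t=-1$. So $q\in\cN$ at the origin, and the right sides are smooth nearby. For $u=v=0$ they reduce, by \eqref{eq:lead}, to
\[
\frac{2(3+\chi^t)}{1-y}\,e,\qquad \Gamma(U_0;\uU'(0),W),\qquad \frac{3+\chi^t}{\xi^t-3y^2}+3y .
\]
At $X^0$ these take the values $W^0,Z^0,\zeta^0$, and their differentials are
\[
(d\chi^t+dy)\,e,\qquad \Gamma(U_0;\uU'(0),dW),\qquad -\tfrac12\,(d\xi^t+d\chi^t).
\]
The $t$ component of the second is $-dW^t$. Give $W^t$, $Z^t$ and $\zeta$ the weights $4$, $5$ and $4$. For these three components, \eqref{eq:weights} reads
\[
\tfrac12\cdot5+\tfrac14\cdot4<4,\qquad 4<5,\qquad \tfrac12\big(\tfrac12\cdot4+\tfrac12\cdot5\big)<4 .
\]
The differentials for the other components of $W$ involve only $Z^t$ and $\zeta$. Those for the other components of $Z$ involve only $W$. So \eqref{eq:weights} holds for them as well, if we choose first the remaining weights of $W$ and then those of $Z$ large enough.
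\end{proof}

\subsection{Closing the Argument}
Let $X$ be the smooth solution of \eqref{eq:sys} given by Proposition \ref{prop:fix}. Define
\[
U=\uU(u)+v^2IW,\qquad z=vy,\qquad V=\cV(\alpha_+,\alpha_-,\beta_-).
\]
By \eqref{eq:int} and the first equation of \eqref{eq:sys},
\[
U_v=vW,\qquad W_u=Z,\qquad U_u=\uU'(u)+v^2IZ,\qquad U_{uv}=vZ .
\]
The second equation of \eqref{eq:sys} now shows that $U$ solves the wave system \eqref{eq:wave}. On the diagonal we have \eqref{eq:sub} and $U_v=v\,\Omega(q)$. Also $(v^3z)'=v^3\zeta$ by \eqref{eq:int}, so that $z'=\zeta-3y=\Psi(q)$.

By Lemma \ref{lem:bc} the conditions \eqref{eq:bc} hold. Since $\theta_-\uU'=0$, condition \eqref{eq:b1} and Lemma \ref{lem:wave} give the characteristic system. Next, \eqref{eq:b2} gives $g'=Vf'$. By \eqref{eq:b3} and \eqref{eq:b4}, the functions
\[
r_0+g-r^*(f,z),\qquad \jump\beta-\jump\alpha^3G
\]
are constant. Both vanish at $v=0$. Hence the identification equation holds, and so do the jump conditions, by Lemma \ref{lem:jump}. We have found a smooth solution.

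Its leading terms are read off from $X(0)=X^0$. We have $y(0)=-1$ and $\xi(0)=e$. Therefore
\[
f=v^2+\cO(v^3),\qquad z=-v+\cO(v^2),\qquad t_*(z)=3v^2+\cO(v^3),
\]
and $\cK$ lies in the past of $\cB$ for small $\ve$. By \eqref{eq:exp},
\[
V=c_{+0}+\cO(v^2),\qquad c_+(\alpha_\pm,\beta_\pm)=c_{+0}\pm v+\cO(v^2),
\]
which gives \eqref{eq:det}.

Finally, $t_v=v\,(2+\cO(u))$ and $t_u=3u^2-v^2+\cO(u^3)$. These are positive for $v>0$ and $u>0$ respectively. So the Jacobian $(c_+-c_-)t_ut_v$ of $(u,v)\mapsto(t,r)$ is positive off $\uC$. This map is also injective. Indeed, with $\bar c=\frac12(c_{+0}+c_{-0})$, the function $r-\bar ct$ is strictly decreasing in $u$ and strictly increasing in $v$. Join two distinct points with $u_1\le u_2$ by the broken line through $(u_2,v_1)$. Along it $t$ increases if $v_1\le v_2$, and $r-\bar ct$ decreases if $v_1>v_2$.

Returning to the original units, we obtain the existence and regularity theorem.

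\begin{theorem}\label{thm:ex}
For all sufficiently small $\ve$ the shock development problem has a solution on $T_\ve$ with the following properties.
\begin{enumerate}
\item The functions $t,r,\alpha,\beta$ are smooth on $T_\ve$.
\item We have
\[
z=vy,\qquad U_+=\uU+v^2\xi,\qquad V=c_{+0}+\frac\kappa2(1+y)v+v^2\hat V,
\]
where $y,\xi,\hat V$ are smooth on $[0,\ve]$ and $y(0)=-1$. The functions $f$, $g$, $\alpha_+(v)-\alpha(v,0)$ and $\beta_+-\beta_0$ are $v^2$ times smooth functions, whose values at $v=0$ are
\[
\frac{\lambda}{6\kappa^2},\qquad \frac{\lambda c_{+0}}{6\kappa^2},\qquad \frac{\lambda A_0}{6\kappa^2},\qquad \frac{\lambda(\beta^*_t)_0}{6\kappa^2}.
\]
\item For $v>0$ the shock lies in the past of $\cB$ and satisfies the determinism condition.
\item For $v>0$ we have $t_u,t_v>0$. The map $(u,v)\mapsto(t,r)$ is injective on $T_\ve$, and is a diffeomorphism onto its image off $\uC$.
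\end{enumerate}
\end{theorem}

\section{Uniqueness}
We call a solution \emph{admissible} if
\[
\frac{z(v)}{v},\qquad \frac{f'(v)}{v},\qquad \frac{\beta_+'(v)}{v}
\]
have finite limits as $v\to0$, and the first limit is not positive. The sign condition holds whenever $\cK$ lies in the past of $\cB$. The solution of Theorem \ref{thm:ex} is admissible.

\begin{remark}
The uniqueness theorem of \cite{CL} concerns solutions for which $z/v$, $f/v^2$, $g/v^2$, $(\alpha_+(v)-\alpha(v,0))/v^2$ and $(\beta_+-\beta_0)/v^2$ are in $C^1[0,\ve]$, $\hat V$ is continuous, and $y(0)$ has the physical, negative sign. All such solutions are admissible.
\end{remark}

\subsection{Asymptotic Form}

\begin{proposition}\label{prop:form}
For an admissible solution, $W=U_v/v$ and $Z=U_{uv}/v$ extend continuously to $T_\ve$, and $y=z/v$ extends continuously to $[0,\ve]$. In the normalized units,
\[
y(0)=-1,\qquad W^t(0,0)=2,\qquad Z^t(0,0)=-2 .
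\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:wave}, on each line $v=\mathrm{const}$ the vector $U_v$ solves a linear homogeneous ordinary differential equation, with coefficients continuous on $T_\ve$. Hence $|U_{uv}(u,v)|\le Cn(v)$, where $n(v)=|U_v(v,v)|$. On the diagonal,
\[
U_v(v,v)=U_+'(v)-\uU'(v)-\int_0^vU_{uv}(v,s)\,ds .
\]
We use the $t$ and $\beta$ components of this identity. They determine the other two through $\theta_+U_v=0$. In these components $U_+'=\cO(v)$ and $\uU'=\cO(v^2)$, so
\[
n(v)\le Cv+C\int_0^vn(s)\,ds .
\]
Gronwall's inequality gives $n(v)\le Cv$. The integral of $U_{uv}$ is then $\cO(v^2)$, and admissibility shows that $U_v(v,v)/v$ has a limit at $v=0$. Solving the linear equation with these values on the diagonal, we obtain the continuous extension of $W$, and with it that of $Z=\Gamma(U;U_u,W)$.

Integration from $v=0$ gives
\begin{equation}\label{eq:rep}
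U=\uU(u)+v^2IW,\qquad U_u=\uU'(u)+v^2IZ .
\end{equation}
So \eqref{eq:sub} holds with the continuous functions $\xi=\bar IW$ and $\chi=\bar IZ$. Put $y_0=y(0)\le0$ and $\phi=\frac12W^t(0,0)$. Then $\xi^t(0)=\phi$, and $\chi^t(0)=-\phi$ by \eqref{eq:Gamma0}.

Since $y_0\ne1$, the expansions \eqref{eq:exp} show that Lemma \ref{lem:jump} applies for small $v>0$. Thus $V=\cV$, and \eqref{eq:b2} holds. Dividing \eqref{eq:b2} by $v^2$ and letting $v\to0$ gives $(1-y_0)\phi=3-\phi$, that is,
\[
\phi=\frac{3}{2-y_0}.
\]
Next we compute $g-c_{+0}f$ in two ways. From $g'=\cV f'$, and from the identification equation with \eqref{eq:taylor}, we get respectively
\[
g-c_{+0}f=\tfrac13(1+y_0)\phi\,v^3+o(v^3),\qquad g-c_{+0}f=(\phi y_0-y_0^3)\,v^3+o(v^3).
\]
Hence $(1-2y_0)\phi=-3y_0^3$. Eliminating $\phi$ gives $(y_0-1)^3(y_0+1)=0$. So $y_0=-1$ and $\phi=1$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:un}
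For all sufficiently small $\ve$, the solution of Theorem \ref{thm:ex} is the only admissible solution on $T_\ve$.
\end{theorem}

\begin{proof}
Take an admissible solution, and let $W,Z,y$ be as in Proposition \ref{prop:form}. Then $q(v)=(v,y,\bar IW,\bar IZ)$ is continuous and $q(0)\in\cN$.

Suppose that $q(v)\in\cN$ on an interval $[0,\ve']$. For $0<v\le\ve'$ we have $r^*_w\ne0$. So the identification equation and the implicit function theorem show that $z$ is $C^1$ there. By Lemma \ref{lem:jump} the relations \eqref{eq:hug} hold. Differentiating them and \eqref{eq:shock} as in Section 5.1 gives \eqref{eq:bc}, and hence \eqref{eq:bcsolved}. Put $\zeta=\Psi(q)+3y$. This function is continuous on $[0,\ve']$, and $(v^3z)'=v^3\zeta$, so $y=H\zeta$. Together with \eqref{eq:rep} and $W_u=Z=\Gamma(U;U_u,W)$, this shows that $X=(W,Z,\zeta)$ is a continuous solution of \eqref{eq:sys} on $T_{\ve'}$. By Proposition \ref{prop:form} and \eqref{eq:lead}, $X(0)=X^0$.

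Let $\ve_1\in[0,\ve]$ be the largest number such that $W,Z,y$ agree on $T_{\ve_1}$ with those of the constructed solution. On $T_{\ve_1}$ we have $q\in\cN$ and $\|X-X^0\|\le\delta/2$. If $\ve_1<\ve$, then by continuity $q\in\cN$ and $\|X-X^0\|\le\delta$ on a larger triangle. By Proposition \ref{prop:fix} the two solutions agree there, a contradiction. So $\ve_1=\ve$. Since $W$ and $y$ determine $U$, $z$ and $V$, the proof is complete.
\end{proof}

\section{Behavior on the Incoming Characteristic}
The main theorems are now proved. For completeness we deduce the description of the weak singularity on $\uC$ given in \cite[Sections 6.3 and 7.4]{CL}. In the state behind, $L_+U=U_v/t_v=W/W^t$, which is smooth on $T_\ve$.

\subsection{Continuity of First Derivatives}

\begin{proposition}\label{prop:cont}
The derivatives $L_+\alpha$ and $L_+\beta$ are continuous across $\uC$.
\end{proposition}

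\begin{proof}
In the state ahead put $E=U^*_t$ and $Y=\uL U^*$, so that $Y_t=\uL E+m_tE$. Apply $\uL$ to the first equation of \eqref{eq:ahead} and $\partial_t$ to the second. Since $\theta_+E=0$, the definition \eqref{eq:Gamma} gives $Y_t=\Gamma(U^*;Y,E)$. Along $\uC$ this reads
\[
\frac{dE}{du}=\Gamma(\uU;\uU',E)-m_tE .
\]
Hence $2\exp\big(\int_0^um_t\big)E$ and $W(u,0)$ solve the same linear equation with the same initial value $2e$. They are therefore equal. Since $E^t=1$, we get $W/W^t=E$ on $\uC$.
\end{proof}

\subsection{Blowup of Higher Derivatives}

\begin{proposition}
For small $\ve$, the state behind is a smooth function of $u$ and $s=\sqrt{t-h(u)}$. For every $n\ge2$, the derivative $L_+^n\beta$ blows up at the rate $(t-h(u))^{3/2-n}$ as $\uC$ is approached along an outgoing characteristic.
\end{proposition}

\begin{proof}
We have $s=v\sqrt{IW^t}$, and $IW^t=1$ at the origin. So $(u,s)$ are smooth coordinates, in which $L_+=(2s)^{-1}\partial_s$. By Proposition \ref{prop:cont} and Taylor's formula,
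\[
\beta=\beta^*(h(u),u)+\beta^*_t(h(u),u)\,s^2+b(u,s)\,s^3
\]
with $b$ smooth. It suffices to show that $b(0,0)\ne0$.

On the shock $s^2=f-h(v)=v^2+\cO(v^3)$, so
\[
\beta_+=\beta^*(f,v)+b(0,0)v^3+\cO(v^4).
\]
By \eqref{eq:taylor},
\[
\beta^*(f,v)-\beta_-=\int_z^v\beta^*_w(f,w)\,dw=(\beta^*_t-B)_0\int_{-v}^v(v^2-3w^2)\,dw+\cO(v^4)=\cO(v^4).
\]
Therefore $b(0,0)=\lim_{v\to0}\jump\beta/v^3=8\dot\alpha_0^3G_0$. This is not zero, by \eqref{eq:Vexp} and \eqref{eq:gnl}.
\end{proof}

\end{document}
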